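\documentclass[reprint,prl,amsmath,amssymb,twocolumn,nofootinbib]{revtex4-1}

\begin{document}

\title{Exact bounds on the spectrum of strongly interacting Bose polarons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An impurity injected into a Bose-Einstein condensate near a Feshbach resonance has an RF spectrum that no small parameter controls. We prove bounds on this spectrum for a dilute interacting Bose gas at zero temperature. They hold for every impurity mass and for arbitrary short-range three-body forces and losses. The total spectral weight bound by more than an energy $E$ is at most $5/4$ of the T-matrix residue at that energy, and $5/4$ cannot be replaced by a number below $1$. Conversely, throughout the strongly interacting regime a fixed fraction of the weight is bound by an energy of order $\hbar^2n^{2/3}/\mu$, where $n$ is the density and $\mu$ the reduced mass. An attractive branch therefore survives at unitarity whatever the three-body physics. We also obtain a minimum width for the repulsive branch.
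\end{abstract}

\maketitle

An impurity in a Bose-Einstein condensate (BEC) is among the simplest systems in which few-body binding competes with many-body dressing. Hu \emph{et al.}~\cite{Hu} and J{\o}rgensen \emph{et al.}~\cite{Jorgensen} brought this Bose polaron into the strongly interacting regime. With $^{40}$K in $^{87}$Rb, Hu \emph{et al.} found an attractive branch that continues through unitarity, lies below the two-body molecule, and follows the T-matrix prediction~\cite{Rath,Li,Chevy}. Later experiments have shown that the T-matrix picture is incomplete. In a uniform gas the branch is intrinsically broad~\cite{Etrych}, and there is evidence for low-lying states and for hybridization with trimers~\cite{Morgen,Robens}. Calculations that allow several bosons to bind find a ground state that depends on three-body physics~\cite{Levinsen,Yoshida,Christianen}. For a mobile impurity at resonance, calculated spectra rely on approximations such as variational dynamics~\cite{Shchadilova}. The exact spectrum is known for a static impurity in an ideal gas~\cite{Drescher}, and rigorous results for an interacting bath concern weak-coupling scaling limits~\cite{Mysliwy,Lampart}.

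Here we ask what can be proved about the resonant spectrum without solving for it. We use trial states that vanish wherever the forces are unknown. Their first two energy moments are then known exactly, and these moments constrain the spectrum. Bounding spectra and overlaps by moments is an old idea~\cite{Gordon,Weinhold}, as are the product states that we use~\cite{Jastrow}. The closest results for RF spectra are the Lorentzian-weighted sum rules of Braaten, Kang and Platter~\cite{Braaten} and the two-body short-time laws of refs.~\cite{Parish,Skou}. Those are expansions for frequencies far above the polaron energy. Our bounds apply at the polaron energy itself. To our knowledge they are the first that do so for a mobile resonant impurity in an interacting gas.

We set $\hbar=1$ and take $N=nL^3$ bosons of mass $m$ at positions $x_j$ in a periodic box. The impurity has position $y$ and mass $0<M\le\infty$. The reduced mass is $\mu$, and $r_j=x_j-y$. Before the RF pulse the Hamiltonian is
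\begin{equation*}
H_0=\hat K+\sum_{i<j}v(x_i-x_j)-E_0,
\end{equation*}
where $\hat K=-\Delta_y/2M-\sum_j\Delta_j/2m$. The potential $v\ge0$ is bounded and radial, with range at most $r_0$, and may be zero. The initial state $\psi$ is the normalized ground state with the impurity at rest, and $E_0$ is chosen so that $H_0\psi=0$. If $H$ is the Hamiltonian after the spin flip, the injection spectrum in linear response is
\begin{equation*}
A(\omega)=\langle\psi|\delta(\omega-H)|\psi\rangle .
\end{equation*}

The operator $H$ is self-adjoint, possibly on a larger space that includes closed channels and the products of inelastic collisions. We impose one of two conditions on it. In both, $\Phi$ is any open-channel wave function that is symmetric in the bosons and has two square-integrable derivatives.

(I) $H\Phi=H_0\Phi$ if $\Phi$ vanishes whenever some boson is within $r_0$ of the impurity.

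(II) $H\Phi=[H_0+\sum_jV(r_j)]\Phi$ if $\Phi$ vanishes whenever two bosons are within $r_0$ of the impurity. Here $V$ is any bounded real radial potential of range at most $r_0$.

Condition (I) says only that the new forces have short range. Condition (II), which implies (I), also specifies the pair force. Neither restricts the three-body parameter or the recombination rate, and neither excludes deeply bound clusters.

Our energy scale is the T-matrix binding energy at unitarity,
\begin{equation*}
E_*=(4\pi n)^{2/3}/2\mu .
\end{equation*}
By the dilute limit we mean $L\to\infty$ followed by $n\to0$, with $v$, $r_0$ and the masses fixed and all probed energies fixed in units of $E_*$. Since $H$ may depend arbitrarily on $n$, the impurity can stay resonant and trimers can stay at energies of order $E_*$. All spectral bounds below hold up to errors that vanish in this limit, uniformly in $H$.

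For impurity-boson scattering length $a$, the zero-range T-matrix is
\begin{equation}\label{eq:T}
T(z)=\frac{2\pi/\mu}{1/a-\sqrt{-2\mu z}} .
\end{equation}
The approximate self-energy $nT(z)$ gives an attractive pole~\cite{Rath,Li}. If this pole is at $-E=-\kappa^2/2\mu$, its residue is
\begin{equation*}
Z(E)=\frac1{1+\kappa^3/8\pi n}=\frac1{1+\frac12(E/E_*)^{3/2}} .
\end{equation*}
Our first result is that this residue nearly exhausts what any short-range interaction can produce. \emph{Under condition (I), for every $E>0$,}
\begin{equation}\label{eq:upper}
W(E)\equiv\int_{\omega\le-E}A(\omega)\,d\omega\;\le\;\frac54\,Z(E).
\end{equation}
\emph{At $E=E_*$, where $Z=2/3$, one has $W\le3/4$. On the repulsive side, if the interval $[E-\Gamma,E+\Gamma]$ carries weight $Z_+$, then}
\begin{equation}\label{eq:width}
\Gamma\ge\sqrt{Z_+}\,E-0.95\,E_* .
\end{equation}

Our second result goes in the opposite direction. Let $k_n=(6\pi^2n)^{1/3}$. We call the resonance broad if the zero-momentum T-matrix of $V$ approaches Eq.~(\ref{eq:T}) in the dilute limit, as it does for a potential of fixed shape tuned close to a zero-energy resonance~\cite{Albeverio}. \emph{There is a numerical constant $c>0$ such that, under condition (II), for a broad resonance with $|k_na|\ge1$,}
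\begin{equation}\label{eq:lower}
\int_{-E_*/c}^{-cE_*}A(\omega)\,d\omega\;\ge\;c .
\end{equation}
The same $c$ serves for all masses and all three-body forces.

To prove Eqs.~(\ref{eq:upper}) and (\ref{eq:width}), we make a hole in the gas around the impurity. Let $u$ be real and radial, with two square-integrable derivatives and $u(0)=1$, and with a fixed shape on the scale $n^{-1/3}$. Define
\begin{equation*}
\mathcal N=n\|u\|^2,\quad
\mathcal E=\frac{n\|\nabla u\|^2}{2\mu},\quad
\mathcal B=\frac{n\|\Delta u\|^2}{4\mu^2}.
\end{equation*}
After a regularization, the normalized state $\Phi\propto\psi\prod_j[1-u(r_j)]$ is covered by condition (I). We show in the Supplemental Material that, to any desired accuracy in the dilute limit,
\begin{equation}\label{eq:moments}
\begin{gathered}
\langle\psi|\Phi\rangle=e^{-\mathcal N/2},\quad
\langle\psi|H\Phi\rangle=0,\quad
\langle\Phi|H\Phi\rangle=\mathcal E,\\
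\|H\Phi\|^2=\mathcal B+\Big(1+\frac{2\mu^2}{3M^2}\Big)\mathcal E^2
\le\mathcal B+\frac53\mathcal E^2 .
\end{gathered}
\end{equation}
Apart from fixing $\mu$, the impurity mass enters only the last moment.

Now measure energies in units of $E$. For $p\ge0$ put $q=2+p$ and
\begin{equation*}
Q(\omega)=(\omega+q)^2+2(\omega-p)^2 .
\end{equation*}
The function $(\omega+q)^2/Q(\omega)$ is at most $1$ everywhere. It is at most $1/3$ for $\omega\le-1$, where $|\omega+q|\le|\omega-p|$. Its average over $A$ is therefore at most $1-2W/3$. The Cauchy-Schwarz inequality and Eq.~(\ref{eq:moments}) give
\begin{align*}
q^2e^{-\mathcal N}&=|\langle\psi|(H+q)\Phi\rangle|^2\\
&\le\big(1-\tfrac23W\big)\,\|Q(H)^{1/2}\Phi\|^2\\
&\le\big(1-\tfrac23W\big)(q^2+X),
\end{align*}
where $X=3\mathcal B+5\mathcal E^2+2(2-p)\mathcal E+2p^2$. Since $e^{-\mathcal N}\ge1-\mathcal N$,
\begin{equation}\label{eq:master}
W\le\frac32\,\frac{X+q^2\mathcal N}{X+q^2}.
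\end{equation}

Take $u=e^{-\lambda\kappa r}$ and write $\nu=\pi n/\kappa^3$. Then $\mathcal N=\nu/\lambda^3$, $\mathcal E=\nu/\lambda$ and $\mathcal B=5\nu\lambda$, while $Z=8\nu/(1+8\nu)$. For $\nu\ge1/2$ the right side of Eq.~(\ref{eq:upper}) is at least $1$, and there is nothing to prove. For $\nu<1/2$ choose $\lambda=5/4$ and $p=4\nu$. Then $X=21.95\nu+28.8\nu^2$, and
\begin{equation*}
W\le\frac{3\nu}2\,\frac{24+37\nu+8.2\nu^2}{4+37.95\nu+44.8\nu^2}
\le\frac{10\nu}{1+8\nu}.
\end{equation*}
The last step is equivalent to $4+36\nu-8.3\nu^2-98.4\nu^3\ge0$, which holds because $8.3\nu+98.4\nu^2<29$. This proves Eq.~(\ref{eq:upper}). At $E=E_*$ we have $\nu=1/4$. The choice $\lambda=p=3/2$ then gives $X=751/72$, $\mathcal N=2/27$ and $W\le2449/3266<3/4$.

The value $Z(E)$ is attained under condition (I). Take $v=0$ and a smooth function $\eta_0\ge0$ of unit integral, supported in $r<r_0$. Put $\eta=\sum_j\eta_0(r_j)\psi$ and $\Psi=(H_0+E)^{-1}\eta$. The nonlocal Hamiltonian
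\begin{equation*}
H=H_0-|\eta\rangle\langle\eta|/\langle\eta|\Psi\rangle
\end{equation*}
satisfies (I), and $H\Psi=-E\Psi$. Here $\Psi=\sum_j\xi(r_j)\psi$ with $\xi=(-\Delta/2\mu+E)^{-1}\eta_0$, so that $\int\xi=1/E$ and $\int\xi^2\simeq\mu^2/2\pi\kappa$ for $\kappa r_0\to0$. The weight of this line tends to
\begin{equation*}
\frac{(n/E)^2}{(n/E)^2+n\mu^2/2\pi\kappa}=Z(E).
\end{equation*}
The largest possible $W(E)$ thus lies between $Z(E)$ and $\frac54Z(E)$ at every energy and mass ratio. At $E_*$ it lies between $2/3$ and $3/4$.

The line in this example is perfectly sharp. On the repulsive side sharp lines are more restricted. Equation~(\ref{eq:width}) is trivial for $\nu\ge1$, so let $\nu<1$ and take
\begin{equation*}
u=e^{-\alpha r}\frac{\sin kr}{kr},\qquad
\alpha=(\pi n)^{1/3},\quad k^2=\kappa^2-\alpha^2 .
\end{equation*}
The function $U=ru$ obeys $U''+2\alpha U'+\kappa^2U=0$ with $U(0)=0$ and $U'(0)=1$. Hence $\int U'^2dr=\kappa^2\int U^2dr=1/4\alpha$ and $\int U''^2dr=\alpha+\kappa^2/4\alpha$. In units of $E$ this gives $\mathcal E=\mathcal N=\nu^{2/3}$ and $\mathcal B=\mathcal N+4\mathcal N^2$. By Eq.~(\ref{eq:moments}),
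\begin{align*}
\|\psi-(1-H)\Phi\|^2&\le2-\mathcal N+\tfrac{17}3\mathcal N^2-2e^{-\mathcal N/2}\\
&\le\tfrac{17}3\mathcal N^2 .
\end{align*}
The projection of $(1-H)\Phi$ onto the interval $[1-\Gamma,1+\Gamma]$ has norm at most $\Gamma$. Therefore $\sqrt{Z_+}\le\Gamma+\sqrt{17/3}\,\mathcal N$. Restoring units and using $\mathcal NE=4^{-2/3}E_*$ gives Eq.~(\ref{eq:width}).

A variational energy cannot establish Eq.~(\ref{eq:lower}). It shows that $H$ has states of negative energy, but these might be deep clusters that the RF pulse hardly populates. We use a sum rule with a controlled error instead. \emph{Under condition (II), let $T$ be the exact zero-momentum T-matrix of $V$. For $\Lambda>0$ with $x=n/(2\mu\Lambda)^{3/2}\le1/2$,}
\begin{equation}\label{eq:sum}
\left|\int\! A(\omega)\frac{i\Lambda\omega}{i\Lambda-\omega}\,d\omega-nT(i\Lambda)\right|
\le C\Lambda x^2\ln^6\frac1x ,
\end{equation}
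\emph{where $C$ is a numerical constant.} The leading term is the one expected from refs.~\cite{Braaten,Parish,Skou}. The new content is the error bound, which is independent of the masses and of all forces. It is proved in the Supplemental Material.

Put $\Lambda=sE_*$. For $|k_na|\ge1$ and large $s$, Eq.~(\ref{eq:T}) gives
\begin{equation*}
n\,\mathrm{Re}\,T(i\Lambda)=-E_*\big[(2s)^{-1/2}+O(1/s)\big],
\end{equation*}
while the error in Eq.~(\ref{eq:sum}) is $O(E_*s^{-2}\ln^6s)$. We can therefore fix a number $s\ge2$ such that
\begin{equation*}
\int A(\omega)\frac{\Lambda^2\omega}{\Lambda^2+\omega^2}\,d\omega\le-2E_1,
\qquad E_1=\frac{E_*}{4\sqrt s}.
\end{equation*}
The kernel is at least $-E_1$ for $\omega>-E_1$, and at least $-\Lambda/2$ everywhere. Hence $W(E_1)\ge2E_1/\Lambda=\frac12s^{-3/2}$. On the other hand, Eq.~(\ref{eq:upper}) gives $W(5sE_*)\le\frac52(5s)^{-3/2}<\frac14s^{-3/2}$. Subtracting proves Eq.~(\ref{eq:lower}) with $c=\frac14s^{-3/2}$.

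These results turn two observations of ref.~\cite{Hu} into general statements about spectral weight. First, weight bound by an energy of order $E_*$ is present on both sides of the resonance. Second, close enough to the resonance, where $1/2\mu a^2<cE_*$, this weight is more strongly bound than the molecule. Equation~(\ref{eq:upper}) adds a limit on the binding. However deep the true ground state is, the median of the spectrum cannot lie below $-3^{2/3}E_*\simeq-2.08E_*$, and at most a quarter of the weight lies below $-4E_*$. For K in Rb, $E_*=1.13E_n$, with $E_n=k_n^2/2m$ as in ref.~\cite{Hu}.

The results have limits. We have not proved that the attractive branch is a narrow line, and the measurements of ref.~\cite{Etrych} indicate that it need not be. The constant $c$ has not been evaluated, and our proof would give a value far below the observed weights. We also give no rate for the approach to the dilute limit. A numerical comparison with ref.~\cite{Hu} would have to account for this, and for the trap, the temperature, the initial-state interaction and the strong RF pulses.

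Equations~(\ref{eq:upper}) and (\ref{eq:width}) contain only the density and the reduced mass. They can be compared without fitting to normalized spectra from box traps, and they provide a check on any approximate line shape. It would be interesting to close the gap between $1$ and $5/4$, to find the best constant in Eq.~(\ref{eq:lower}), and to extend the bounds to nonzero temperature.

\section{Supplemental Material}

\textbf{Statistics of the bath.} We need two facts about $\psi$ in the dilute limit. The kinetic energy $\epsilon$ per boson is $o(E_*)$. Also, the positions $r_j$ in any ball of radius proportional to $n^{-1/3}$ become, in total variation, a Poisson process of density $n$. Both are immediate for $v=0$.

Otherwise let $a_B>0$ be the scattering length of $v$, and put $Y=na_B^3$ and $e_0=2\pi a_Bn/m$. We use Theorems 2.1 and 3.2 of ref.~\cite{LY}, together with the cell method of that paper. The first theorem, which goes back to Dyson~\cite{Dyson}, states that $E_0/N\le e_0[1+o(1)]$. This gives $\epsilon=o(E_*)$. The second states that the ground-state energy of $k$ bosons in a Neumann cube of side $l$ obeys
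\begin{equation*}
E(k,l)\ge\frac{2\pi a_Bk^2}{ml^3}\big(1-CY_k^{1/17}\big),\quad Y_k=\frac{ka_B^3}{l^3},
\end{equation*}
provided that $Y_k$ is small and $l/a_B>C'Y_k^{-6/17}$.

Divide the box into cubes with mean occupation $\bar k=nl^3\simeq Y^{-1/10}$. Then $l/a_B\simeq Y^{-11/30}\gg Y^{-6/17}$, so the lower bound applies for $t=k/\bar k$ in any compact subset of $(0,\infty)$. For small $t$ use $E\ge0$. For large $t$ split the bosons into groups of between $3\bar k$ and $7\bar k$, and drop the repulsion between groups. Uniformly in $k$, this gives
\begin{equation*}
E(k,l)\ge e_0\bar k\big\{[1-o(1)]\min(t^2,3t)-o(1)\big\}.
\end{equation*}
All cubes are equivalent by translation invariance. Dropping the repulsion between cubes and comparing with the upper bound, we get $\langle\min(t^2,3t)\rangle\le1+o(1)$. Now $\langle t\rangle=1$ and
\begin{equation*}
\min(t^2,3t)\ge2t-1+\min[(t-1)^2,1].
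\end{equation*}
Hence $t\to1$ in probability.

Next, fix which bosons are in a given cube and average $\psi$ over their positions in it. The Neumann gap is $\pi^2/2ml^2$, and the mean kinetic energy in the cube is $\bar k\epsilon$. The averaging therefore changes $\psi$ by a squared norm of at most $2ml^2\bar k\epsilon/\pi^2=O(Y^{1/6})$. Given $k$, the positions are thus independent and uniform up to a vanishing error. Since $\bar k\to\infty$ and $k/\bar k\to1$, the Poisson limit follows.

\textbf{Cutoffs.} Let $0\le g\le1$ be smooth, with $g=1$ on $[0,\frac12]$ and $g=0$ on $[1,\infty)$. For a length $\ell$ proportional to $n^{-1/3}$, define
\begin{equation*}
\zeta(r)=\exp\big(5-\sqrt{1+r^2/\ell^2}\big),
\end{equation*}
summed over periodic images. Then $\zeta>1$ for $r\le4\ell$, $|\nabla\zeta|\le\zeta/\ell$, and $|\Delta\zeta|\le C\zeta/\ell^2$. Because $\psi$ does not depend on $y$,
\begin{equation}\label{eq:kin}
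\frac1{2m}\sum_j\int\zeta(r_j)|\nabla_j\psi|^2=n\epsilon\int\zeta=o(E_*).
\end{equation}
Suppose that a smooth function $F$ of the $r_j$ satisfies $|\nabla_jF|\le C\zeta(r_j)/\ell$ and $\sum_j|\nabla_jF|\le C/\ell$. Then
\begin{align}
H_0(F\psi)&=(\hat KF)\psi-\frac1m\sum_j\nabla_jF\cdot\nabla_j\psi\nonumber\\
&=(\hat KF)\psi+o(E_*)\label{eq:comm}
\end{align}
in norm, by the Cauchy-Schwarz inequality and Eq.~(\ref{eq:kin}).

The functions that we average over $\psi^2$ below are bounded. When the bosons beyond a large radius $R$ are deleted, they change by at most a constant times $\sum_{|r_j|>R}\zeta(r_j)$. The mean of this sum vanishes as $R/\ell\to\infty$. Their averages therefore tend to the Poisson values.

\textbf{Moments of the hole state.} Smooth compactly supported functions that equal $1$ near the origin are dense, in the Sobolev norm with two derivatives, among the allowed $u$~\cite{Albeverio}. It suffices to treat these. Put $f=1-u$ and $F=\prod_jf(r_j)$. In the Poisson process,
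\begin{equation*}
\frac{\langle F\rangle}{\langle F^2\rangle^{1/2}}
=e^{-n\int u+\frac n2\int(2u-u^2)}=e^{-\mathcal N/2}.
\end{equation*}
Weighting by $F^2/\langle F^2\rangle$ gives a Poisson process of intensity $nf^2$. With $b=\nabla f/f$, the local energy is
\begin{equation*}
\frac{\hat KF}F=-\sum_j\frac{\Delta f(r_j)}{2\mu f(r_j)}
-\frac1{2M}\sum_{i\ne j}b(r_i)\cdot b(r_j).
\end{equation*}
The zeros of $f$ cause no difficulty, since $\nabla f$ and $\Delta f$ vanish almost everywhere on them. The first term has mean $\mathcal E$ and variance $\mathcal B$. Since $\int f^2b=0$ by symmetry, the second has mean zero and is uncorrelated with the first. Its variance is
\begin{equation*}
\frac2{(2M)^2}\sum_{\sigma,\tau=1}^3\Big(n\!\int\partial_\sigma u\,\partial_\tau u\Big)^2
=\frac{2\mu^2}{3M^2}\,\mathcal E^2 .
\end{equation*}

To pass to the interacting gas, replace $F$ by $F_J=F\,g\big(\sum_j\zeta(r_j)/J\big)$. By dominated convergence, $F_J\to F$ and $\hat KF_J\to\hat KF$ in Poisson mean square as $J\to\infty$. For fixed $J$ both functions are bounded, and Eq.~(\ref{eq:comm}) applies. For small $n$, $F_J$ vanishes whenever some $|r_j|\le r_0$. Thus $\Phi=F_J\psi/\|F_J\psi\|$ satisfies $H\Phi=H_0\Phi$, and in particular $\langle\psi|H\Phi\rangle=0$. Taking the dilute limit and then $J\to\infty$ proves Eq.~(\ref{eq:moments}).

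\textbf{Two-body input to the sum rule.} From here on we use units with $2\mu=\Lambda=1$ and put $z=i$. The density is then $x$, the range $r_0$ tends to zero, and $1/2m$ and $1/2M$ are at most $1$. The letter $C$ and the symbol $O$ refer to numerical constants. The symbol $o(1)$ refers to the dilute limit at fixed $x$ and $\ell$.

Let $h=-\Delta+V$ and $\chi=(z-h)^{-1}V$. Then $(h-z)(1+\chi)=-z$, and by definition $T=\int V(1+\chi)$. Taking the imaginary part of this definition, and integrating the equation for $\chi$, we find
\begin{equation*}
\mathrm{Im}\,T=-\|\chi\|^2,\qquad T=z\int\chi .
\end{equation*}
For $r\ge1$ we have $\chi=\beta e^{-\sqrt{-z}\,r}/r$, with $\mathrm{Re}\sqrt{-z}=1/\sqrt2$. It follows that $|\beta|\le C\|\chi\|$, and so $|\int\chi|\le C\|\chi\|$. Hence $\|\chi\|^2\le|T|\le C\|\chi\|$. Both $\|\chi\|$ and $|\beta|$ are therefore bounded independently of $V$.

Choose $\ell=4+3\ln(1/x)$, so that $\delta=e^{-\ell/(2\sqrt2)}\le x$. Let $D$ be the ball $r\le\ell$. Let $0\le\theta\le1$ be smooth and supported in $D$, with $\theta=1$ for $r\le\ell/2$ and $|\nabla\theta|+|\Delta\theta|\le C$. The function $w=\theta(1+\chi)$ obeys
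\begin{equation}\label{eq:w}
(h-z)w=-z\theta-\Delta\theta-d,
\end{equation}
where $d=\chi\Delta\theta+2\nabla\theta\cdot\nabla\chi$. The bounds on $\chi$ give
\begin{equation}\label{eq:tail}
\begin{gathered}
\|w\|^2+\|(h-z)w\|^2\le C\ell^3,\\
\|d\|\le C\delta,\qquad\Big|z\int\theta\chi-T\Big|\le C\ell\delta .
\end{gathered}
\end{equation}

\textbf{A state with one resonant pair.} Let $R_i$ be the center of mass of the impurity and boson $i$. Define
\begin{equation*}
S=\sum_{i\ne j}\zeta(r_i)\zeta(r_j),\qquad
S_i=\sum_{j(\ne i)}\zeta(x_j-R_i),
\end{equation*}
and let $\Omega_i$ be the set where $r_i\in D$ and $S_i\le1$. On $\Omega_i$ every other boson is more than $3\ell$ from both members of the pair. The sets $\Omega_i$ are therefore disjoint. Each is a union of \emph{fibers}, on which $r_i$ runs over $D$ while $R_i$ and the other bosons are fixed. For $r_i\in D$ we have $S_i\le S$, because $\zeta(r_i)>e^3$ and $\zeta(x_j-R_i)\le e\,\zeta(r_j)$.

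Let $\varphi(r)=\ell^{-3}\varphi_0(r/\ell)$, where $\varphi_0\ge0$ is a fixed smooth function of unit integral supported in the unit ball. Let $\bar\psi_i=\int\varphi(r_i)\psi\,d^3r_i$ be the average over a fiber. With norms taken on that fiber, the Cauchy-Schwarz and Poincar\'e inequalities give
\begin{equation}\label{eq:fiber}
\ell^3|\bar\psi_i|^2\le C\|\psi\|_D^2,\quad
\|\psi-\bar\psi_i\|_D\le C\ell\|\nabla_r\psi\|_D .
\end{equation}
In these coordinates $\nabla_r\psi=(\mu/m)\nabla_i\psi$ and $\nabla_R\psi=\nabla_i\psi$.

The trial state is
\begin{align*}
\Phi&=F_0\psi+\sum_ig(S_i)\,w(r_i)\,\bar\psi_i,\\
F_0&=g(S)\Big[1-\sum_i\theta(r_i)\Big].
\end{align*}
The first term vanishes if any boson is within $r_0$ of the impurity. The $i$th term of the sum is supported in $\Omega_i$. Condition (II) therefore applies to $\Phi$, and $H$ acts on it as a differential operator. We estimate the residual
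\begin{equation*}
\rho=(H-z)\Phi+z\psi .
\end{equation*}

On $\Omega_i$ the pair is isolated. There $H=h+H'$ and $H_0=-\Delta_r+H'$, where $H'$ acts only on $R_i$ and the other bosons. Since $H_0\psi=0$,
\begin{equation}\label{eq:Hprime}
H'\bar\psi_i=-\int\nabla\varphi\cdot\nabla_r\psi\,d^3r_i .
\end{equation}

\textbf{The region $S<1/2$.} Here the cutoffs $g$ are inactive. If no boson is in $D$, then $\rho=0$. Otherwise the configuration lies in exactly one $\Omega_i$, and Eq.~(\ref{eq:w}) gives
\begin{equation*}
\begin{split}
\rho={}&(\Delta\theta+z\theta)(\psi-\bar\psi_i)+2\nabla\theta\cdot\nabla_r\psi\\
&+wH'\bar\psi_i-d\,\bar\psi_i .
\end{split}
\end{equation*}
Summed over $i$, the first three terms have norm $o(1)$, by Eqs.~(\ref{eq:kin}), (\ref{eq:fiber}) and (\ref{eq:Hprime}). The mean number of bosons in $D$ is $x|D|$, so the last term has squared norm at most $Cx\delta^2$. By Eqs.~(\ref{eq:tail}) and (\ref{eq:fiber}), the squared norm of $\Phi$ on the union of the $\Omega_i$ is at most $Cx\ell^3$. Thus
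\begin{equation}\label{eq:good}
\int_{S<1/2}\big(|\rho|^2+|\rho\,\Phi|\big)\le Cx\ell^{3/2}\delta+o(1).
\end{equation}

\textbf{The region $S\ge1/2$.} Let $P$ be the probability, in the state $\psi$, that $S\ge e^{-4}/2$. The Poisson limit gives
\begin{equation*}
P\le C\langle\min(1,S)\rangle\le Cx^2\ell^6+o(1).
\end{equation*}

Consider first $F_0\psi$. Where $S\le1$, the sum $\Sigma=\sum_j\zeta(r_j)$ obeys $\Sigma^2\le1+C\Sigma$, so that $\Sigma\le C$. It follows that $|F_0|+|\hat KF_0|\le C$ for any number of bosons, and that Eq.~(\ref{eq:comm}) applies to $F_0$. In the present region, $\psi$, $F_0\psi$ and $HF_0\psi$ therefore have squared norms at most $CP+o(1)$.

For the pair terms, write $g_i=g(S_i)$. Then
\begin{equation*}
\begin{split}
(H-z)(g_iw\bar\psi_i)={}&g_i\bar\psi_i\,(h-z)w+g_iwH'\bar\psi_i\\
&+w\,[H',g_i]\bar\psi_i .
\end{split}
\end{equation*}
The middle term is $o(1)$ as before. Since $S_i\le1$ on $\Omega_i$, the commutator consists of a function bounded by $C$ and of first derivatives. The coefficient of $\nabla_R$ is bounded by $C$. The coefficients of the $\nabla_j$ are bounded by $C\zeta(r_j)$, and the sum of their magnitudes is bounded by $C$. These derivatives commute with the fiber average, and $\zeta(r_j)$ varies by a bounded factor on a fiber. The derivative terms thus have squared norm at most
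\begin{equation*}
C\int_{\Omega_i}\sum_j\zeta(r_j)|\nabla_j\psi|^2 .
\end{equation*}
Their sum over the disjoint sets $\Omega_i$ is $o(1)$ by Eq.~(\ref{eq:kin}).

Each remaining term, and $g_iw\bar\psi_i$ itself, is bounded by $|\bar\psi_i|$ times a function of $r_i$ with squared norm at most $C\ell^3$. Along a fiber every $r_j$ moves by at most $2\ell$, so $S$ changes by at most a factor $e^4$. A fiber that meets $S\ge1/2$ therefore lies entirely in $S\ge e^{-4}/2$. By Eq.~(\ref{eq:fiber}) and disjointness, these terms have total squared norm at most $CP$. Altogether,
\begin{equation}\label{eq:bad}
\int_{S\ge1/2}\big(\psi^2+|\Phi|^2+|\rho|^2\big)\le Cx^2\ell^6+o(1).
\end{equation}

\textbf{Completion of the sum rule.} Since $\psi$ and $V$ are real, the complex conjugates satisfy $\rho^*=(H-z^*)\Phi^*+z^*\psi$. Expanding $\langle\rho^*|(H-z)^{-1}\rho\rangle$ gives the exact identity
\begin{equation}\label{eq:identity}
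\begin{split}
\int A(\omega)\frac{z\omega}{z-\omega}\,d\omega
={}&z\big(\langle\psi|\Phi\rangle-1\big)+\langle\Phi^*|\rho\rangle\\
&-\langle\rho^*|(H-z)^{-1}\rho\rangle .
\end{split}
\end{equation}
The unknown forces enter only through the last resolvent, whose norm is at most $1$. By Eqs.~(\ref{eq:good}) and (\ref{eq:bad}) and $\delta\le x$, the last two terms are $O(x^2\ell^6)+o(1)$.

For the first term, define
\begin{equation*}
\tilde\Phi=\psi+\sum_i1_{\Omega_i}\big[\theta\chi\bar\psi_i-\theta(\psi-\bar\psi_i)\big].
\end{equation*}
This equals $\Phi$ for $S<1/2$, and it obeys the same bound as $\Phi$ in Eq.~(\ref{eq:bad}). We may therefore replace $\Phi$ by $\tilde\Phi$ at a cost $O(x^2\ell^6)+o(1)$. By Eqs.~(\ref{eq:kin}) and (\ref{eq:fiber}), interchanging $\psi$ and $\bar\psi_i$ on the fibers costs $o(1)$. Hence
\begin{equation*}
\langle\psi|\tilde\Phi\rangle=1+\frac{\int\theta\chi}{|D|}\sum_i\int_{\Omega_i}\psi^2+o(1).
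\end{equation*}
The union of the $\Omega_i$ differs from the event that $D$ is occupied only where $S\ge1/2$. Its probability is $1-e^{-x|D|}+O(P)+o(1)$, which equals $x|D|+O(x^2\ell^6)+o(1)$. With Eq.~(\ref{eq:tail}),
\begin{equation*}
z\big(\langle\psi|\Phi\rangle-1\big)=xT+O(x^2\ell^6)+o(1).
\end{equation*}
Inserting this in Eq.~(\ref{eq:identity}) and using $\ell\le C\ln(1/x)$ proves Eq.~(\ref{eq:sum}).

\begin{thebibliography}{99}
\bibitem{Hu} M.-G. Hu, M. J. Van de Graaff, D. Kedar, J. P. Corson, E. A. Cornell, and D. S. Jin, Phys. Rev. Lett. \textbf{117}, 055301 (2016).
\bibitem{Jorgensen} N. B. J{\o}rgensen \emph{et al.}, Phys. Rev. Lett. \textbf{117}, 055302 (2016).
\bibitem{Rath} S. P. Rath and R. Schmidt, Phys. Rev. A \textbf{88}, 053632 (2013).
\bibitem{Li} W. Li and S. Das Sarma, Phys. Rev. A \textbf{90}, 013618 (2014).
\bibitem{Chevy} F. Chevy, Phys. Rev. A \textbf{74}, 063628 (2006).
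\bibitem{Etrych} J. Etrych, G. Martirosyan, A. Cao, C. J. Ho, Z. Hadzibabic, and C. Eigen, Phys. Rev. X \textbf{15}, 021070 (2025).
\bibitem{Morgen} A. M. Morgen \emph{et al.}, arXiv:2604.18033.
\bibitem{Robens} C. Robens \emph{et al.}, arXiv:2606.20440.
\bibitem{Levinsen} J. Levinsen, M. M. Parish, and G. M. Bruun, Phys. Rev. Lett. \textbf{115}, 125302 (2015).
\bibitem{Yoshida} S. M. Yoshida, S. Endo, J. Levinsen, and M. M. Parish, Phys. Rev. X \textbf{8}, 011024 (2018).
\bibitem{Christianen} A. Christianen, J. I. Cirac, and R. Schmidt, Phys. Rev. A \textbf{105}, 053302 (2022).
\bibitem{Shchadilova} Y. E. Shchadilova, R. Schmidt, F. Grusdt, and E. Demler, Phys. Rev. Lett. \textbf{117}, 113002 (2016).
\bibitem{Drescher} M. Drescher, M. Salmhofer, and T. Enss, Phys. Rev. A \textbf{103}, 033317 (2021).
\bibitem{Mysliwy} K. My\'sliwy and R. Seiringer, Ann. Henri Poincar\'e \textbf{21}, 4003 (2020).
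\bibitem{Lampart} J. Lampart, P. Pickl, and S. Spruck, arXiv:2604.11976.
\bibitem{Gordon} R. G. Gordon, J. Math. Phys. \textbf{9}, 655 (1968).
\bibitem{Weinhold} F. Weinhold, J. Math. Phys. \textbf{11}, 2127 (1970).
\bibitem{Jastrow} R. Jastrow, Phys. Rev. \textbf{98}, 1479 (1955).
\bibitem{Braaten} E. Braaten, D. Kang, and L. Platter, Phys. Rev. Lett. \textbf{104}, 223004 (2010).
\bibitem{Parish} M. M. Parish and J. Levinsen, Phys. Rev. B \textbf{94}, 184303 (2016).
\bibitem{Skou} M. G. Skou \emph{et al.}, Nat. Phys. \textbf{17}, 731 (2021).
\bibitem{Albeverio} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, and H. Holden, \emph{Solvable Models in Quantum Mechanics} (Springer, New York, 1988), Chap.~I.1.
\bibitem{LY} E. H. Lieb and J. Yngvason, arXiv:math-ph/9910033; see also Phys. Rev. Lett. \textbf{80}, 2504 (1998).
\bibitem{Dyson} F. J. Dyson, Phys. Rev. \textbf{106}, 20 (1957).
\end{thebibliography}

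\end{document}
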